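\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\D}{\mathcal D}
\newcommand{\Se}{\mathcal S}
\newcommand{\Co}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Rr}{\mathcal R}
\newcommand{\en}{\mathsf e}
\newcommand{\gpf}{\mathcal E^{\rm GP}}
\newcommand{\gpe}{E^{\rm GP}}
\newcommand{\gpm}{\Psi^{\rm GP}}
\newcommand{\Oax}{\Omega_{\rm ax}}
\newcommand{\Ogv}{\Omega_{\rm gv}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{The Giant Vortex Transition in a Three-Dimensional\\ Rotating Bose-Einstein Condensate}
\author{Claude}
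\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the vortex phases of a fast rotating condensate in a convex three-dimensional container of revolution with a curved wall, for instance a ball. The setting is Gross-Pitaevskii theory with coupling $1/\eps^2$, $\eps\to0$, and angular velocity $\Omega\gg\eps^{-1}$. The giant vortex transition, which in a disc occurs at $\Omega\sim\eps^{-2}|\log\eps|^{-1}$, splits into two transitions at much higher speeds. At $\Oax\sim\eps^{-8/3}|\log\eps|^{-5/3}$ the vortex lines parallel to the axis disappear to leading order, and short lines crossing the condensate from the hole to the wall remain. These retreat into two bands and disappear at $\Ogv\sim\eps^{-6}|\log\eps|^{-5}$. We compute both speeds with sharp constants, and find the vortex energy and the vorticity distribution in the whole range. Below $\Ogv$ rotational symmetry is broken. At all higher speeds every ground state is exactly a giant vortex: an eigenfunction of the angular momentum with no zeros off the axis.

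\medskip\noindent
MSC: 35Q55, 47J30, 76M23. Keywords: Bose-Einstein Condensates, Vortex Lines, Giant Vortex.
\end{abstract}

\tableofcontents

\section{Introduction}

A rotating Bose-Einstein condensate stores angular momentum in quantized vortices. If the confinement is steeper than harmonic, the rotation can be made arbitrarily fast and the centrifugal force pushes the gas into a thin ring. The vortices are expected to leave the ring eventually \cite{FB}, so that only a circulation around the empty center survives. This state is the giant vortex. We discuss it within Gross-Pitaevskii (GP) theory, whose many-body foundation is the subject of \cite{LS,BCPY}.

The rigorous theory of this transition is two-dimensional. For the unit disc with Neumann conditions and coupling $\eps^{-2}$, Correggi, Rougerie and Yngvason \cite{CRY} proved that the bulk is free of vortices if $\Omega=\Omega_0\eps^{-2}|\log\eps|^{-1}$ with $\Omega_0>2/(3\pi)$. Rougerie \cite{R2} showed that this constant is sharp. Dirichlet conditions and soft planar traps are treated in \cite{R1,CPRY1,CPRY2,CD}. Recent work includes attractive interactions \cite{CGL} and a numerical phase diagram for hard walls \cite{PK}.

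Much less is known in three dimensions. The density at fast rotation was found to leading order in \cite{BCPY}, vortex lines have been analyzed at slow rotation \cite{J2,BJOS}, and giant vortices have been computed numerically \cite{AD}. To our knowledge there is no theorem on the transition. The planar theory is appropriate for a straight cylinder. In a ring pressed against a curved wall, a geometry close to that of the experiment \cite{G}, a vortex line can choose its direction. We show that this freedom changes both the mechanism of the transition and the order of magnitude of the critical speed.

In cylindrical coordinates our container is
\begin{equation}\label{container}
\D:=\{z_-<z<z_+,\ r<R(z)\},\qquad R(z)=1-\tfrac\kappa2z^2+o(z^2)\quad(z\to0),
\end{equation}
where $\kappa>0$ and $R$ is positive and concave on the bounded interval $(z_-,z_+)\ni0$. The unit ball has $\kappa=1$. The meridian section $\Se:=\{(r,z):0<r<R(z)\}$ is convex. With $\vec A:=\Omega r\vec e_\vt$ and the units of \cite{CRY}, the energy in the rotating frame is
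\begin{equation}
\gpf[\Psi]:=\int_\D\left\{|(\nabla-i\vec A)\Psi|^2-\Omega^2r^2|\Psi|^2+\eps^{-2}|\Psi|^4\right\}.
\end{equation}
We denote by $\gpe$ its minimum over $\Psi\in H^1_0(\D)$ with $\|\Psi\|_2=1$, and by $\gpm$ any minimizer. It solves
\begin{equation}\label{GPeq}
-(\nabla-i\vec A)^2\Psi-\Omega^2r^2\Psi+2\eps^{-2}|\Psi|^2\Psi=\mu\Psi,
\end{equation}
with $\mu=\gpf[\Psi]+\eps^{-2}\|\Psi\|_4^4$.

For $n\in\mathbb Z$ let $\hat E_n$ be the minimum among functions of the form $f(r,z)e^{in\vt}$. By convexity in $|f|^2$ the minimizer is unique up to a phase. We write it as $g_ne^{in\vt}$, with $g_n>0$ in $\Se$, and call it a \emph{giant vortex}. It also solves \eqref{GPeq}. Since $\hat E_n\ge n^2-2\Omega n$, the minimum $\hat E:=\min_n\hat E_n$ exists.

\subsection{Main Results}

The two critical speeds are
\begin{equation}\label{speeds}
\Oax:=\left(\frac{15^4\kappa^2}{2^{23}\pi^4}\right)^{1/3}\frac1{\eps^{8/3}|\log\eps|^{5/3}},\qquad
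\Ogv:=\frac{54000}{(63\sqrt3)^5\pi^3\kappa}\;\frac1{\eps^{6}|\log\eps|^{5}}.
\end{equation}

\begin{teo}[\textbf{Transition to an exact giant vortex}]\label{T1}\mbox{}\\
For every $\eta\in(0,1)$ there are $\eps_0,C_\eta>0$ such that the following holds for $\eps<\eps_0$.
\begin{enumerate}
\item[(i)] If $\Omega\ge(1+\eta)\Ogv$, every minimizer equals, up to a constant phase, $g_ne^{in\vt}$ for some $n$ with $\hat E_n=\hat E$. In particular it has no zeros in $\D$ off the axis. For $\Omega$ outside a discrete set it is unique up to the phase.
\item[(ii)] If $C_\eta\eps^{-1}\le\Omega\le(1-\eta)\Ogv$, then $\gpe<\hat E$. Thus no minimizer is an eigenfunction of the angular momentum.
\end{enumerate}
\end{teo}

To describe the vortices we introduce the half height $h$ and the thickness $\ell$ of the ring, and a unit of circulation $\nu$, by
\begin{equation}\label{scales}
\ell=\tfrac\kappa2h^2,\qquad\tfrac{16\pi}{15}\,\eps^2\Omega^2\ell^2h=1,\qquad\nu:=2\Omega\ell.
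\end{equation}
In the variables $s:=(1-r)/\ell$, $y:=z/h$ the bulk is the lens $K:=\{y^2<s<1\}$. The limiting density, its marginal in $y$, and two further functions that we need are
\begin{equation}\label{limitobjects}
\varrho:=\tfrac{15}8(1-s)\mathbf 1_K,\qquad\sigma(y):=\tfrac{15}{16}(1-y^2)^2,\qquad b:=\tfrac37-s,\qquad\bar b(y):=\tfrac23\left(\tfrac17-y^2\right).
\end{equation}
One checks that $\int\varrho b\,ds=\sigma\bar b$ and $\int\varrho b\,ds\,dy=0$.

We write $\av{\,\cdot\,}$ for the average over $\vt$ and define the circulation of a function $f$ by
\[
N_f:=\av{{\rm Im}(f^*\partial_\vt f)}.
\]
If $|f|=1$ this is the winding number. Hence $\partial_sN_f$ counts the vortex lines that cross horizontal planes (\emph{axial} lines), and $\partial_yN_f$ counts those that cross the cylinders $r={\rm const}$ (\emph{radial} lines). The costs of the two kinds are measured by
\begin{equation}\label{taus}
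\tau_1:=\frac1{12}\lim\left(\frac\Omega\Oax\right)^{3/5},\qquad
\tau_2:=\tau_c\lim\left(\frac\Omega\Ogv\right)^{1/5},\qquad\tau_c:=\frac4{63\sqrt3}.
\end{equation}
Note that always $\tau_1=\infty$ or $\tau_2=0$. The limit energy is
\begin{equation}\label{limitfunctional}
\I[w]:=\int_K\varrho\,(w^2-2bw)+2\tau_1\int_K\varrho\,|\partial_sw|+2\tau_2\int_K\varrho\,|\partial_yw|.
\end{equation}
The derivatives are measures on the open set $K$. A term with $\tau_i=0$ is omitted, and $\tau_1=\infty$ stands for the constraint $\partial_sw=0$. The functional has a unique minimizer $w_*$.

\begin{teo}[\textbf{Vortex energy and vorticity}]\label{T2}\mbox{}\\
Let $\eps\to0$ with $\eps^{-1}\ll\Omega\le C\Ogv$, in such a way that the limits \eqref{taus} exist. Choose $n$ with $\hat E_n=\hat E$ and write $\gpm=g_ne^{in\vt}u$. Then $n=\Omega-(\frac37+o(1))\nu$,
\begin{equation}
\gpe=\hat E-\nu^2\left(\int_K\varrho\,w_*^2+o(1)\right),
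\end{equation}
and $\nu^{-1}N_u\rightharpoonup w_*$ in $L^2_{\rm loc}(K)$.

Let $O\Subset K$ be open. Suppose that $0<\tau_1<\infty$ and $\partial_sw_*\not\equiv0$ in $O$, or that $\tau_2>0$ and $\partial_yw_*\not\equiv0$ in $O$. Then for small $\eps$ the function $\gpm$ has zeros with $(s,y)\in O$.
\end{teo}

\begin{teo}[\textbf{The vortex phases}]\label{T3}\mbox{}
\begin{enumerate}
\item[(i)] If $\tau_1=0$, then $w_*=b$, which is rigid rotation.
\item[(ii)] Let $0<\tau_1<\frac1{12}$. At heights with $(1-y^2)^2\le12\tau_1$ one has $w_*=\bar b(y)$. At any other height $w_*(\cdot,y)$ is continuous, equals $b+\tau_1/(1-s)$ on a nondegenerate compact subinterval of $(y^2,1)$, and is constant on either side of it.
\item[(iii)] If $\tau_1\ge\frac1{12}$ and $\tau_2=0$, then $w_*=\bar b(y)$.
\item[(iv)] If $0<\tau_2<\tau_c$, then $w_*$ is a continuous function of $y$. There are $0<y_1<y_2<1$ such that
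\[
w_*=\bar b(y)+\frac{4\tau_2|y|}{1-y^2}\qquad\text{for }y_1\le|y|\le y_2,
\]
and $w_*$ is constant on each of the three remaining intervals. Both $y_1$ and $y_2$ tend to $1/\sqrt3$ as $\tau_2\uparrow\tau_c$.
\item[(v)] If $\tau_2\ge\tau_c$, then $w_*=0$.
\end{enumerate}
\end{teo}

Thus the axial lines shrink towards the equatorial plane and are gone, to leading order, at $\Oax$. For $\Oax\le\Omega\ll\Ogv$ there are $\frac43\nu|y|\,dy$ radial lines between $y$ and $y+dy$, with opposite orientations in the two hemispheres. This phase has no planar counterpart. The last vortices sit on two circles at heights $\pm h/\sqrt3$.

\begin{rem}[\textit{Comparison with the disc}]
For the disc the thickness is $\ell=(\sqrt\pi\eps\Omega)^{-1}$. If one inserts this in \eqref{taus2} below, reading $|\log h|$ as $\frac12|\log\ell|$, the condition $\tau_1=\frac1{12}$ becomes $\Omega_0=2/(3\pi)$. The mechanism of \cite{CRY} is therefore the one at work at $\Oax$, and in our containers it does not produce a giant vortex.
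\end{rem}

\begin{rem}[\textit{Exact symmetry}]
Theorem \ref{T1}(i) also locates the vorticity in the hole, which \cite{CRY} leaves undetermined. For planar traps, \cite{CPRY1,CPRY2} state that the symmetry remains broken in the giant vortex phase. Those statements do not cover our containers and are not used here. Our argument for the opposite conclusion is not specific to three dimensions, which suggests that they should be reexamined.
\end{rem}

\begin{rem}[\textit{Scope}]
Theorem \ref{T2} describes the angular average of the vorticity to leading order. It says nothing about the lattice formed by the lines, and it asserts the presence of zeros only for $\Omega$ of the order of $\Oax$ or $\Ogv$.
\end{rem}

\subsection{Proof Strategy}

We take over from \cite{CRY} the energy splitting of \cite{LM} around a giant vortex of optimal phase, and the comparison of vortex cost and gain through vortex balls \cite{J1,Sa,SS} and a jacobian estimate \cite{JS}. The use of such estimates to identify a minimizer exactly goes back to \cite{J2,AJR}; see also \cite{AR}. A weighted total variation problem similar to \eqref{limitfunctional} arises at slow rotation in \cite{BJOS}, and vortices that cross a thin shell are known from superconductivity \cite{CS}.

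Exact symmetry requires every error to be \emph{proportional} to the reduced energy, also where the density is tiny. Three steps achieve this.
\begin{itemize}
\item \emph{Truncation.} An Agmon estimate for the difference between $\gpm$ and its rotations allows us to cut off the non-symmetric part of $\gpm$ outside the ring.
\item \emph{A Poincar\'e inequality with logarithmic gain.} The giant vortex density is log-concave on $\Se$. From this we obtain a bound on the oscillation of the circulation over an arbitrary convex set. The bound retains the logarithm of the vortex cost although the density degenerates. No analysis of boundary layers is then needed.
\item \emph{Choice of the phase.} The remaining error is controlled by a single winding number. It vanishes if the splitting is repeated around the appropriate giant vortex.
\end{itemize}

\subsection{Heuristic Considerations}

The circulation of the giant vortex falls short of that of rigid rotation by $\nu b$. Adding the circulation $\nu w$ changes the kinetic energy by $\nu^2\int\varrho(w^2-2bw)$. The vortices that do this are a distance $\nu^{-1}$ apart and have cores of radius $\xi:=(\Omega\sqrt\ell)^{-1}\sim h/\nu$. An axial line thus costs about $|\log h|/\ell$, and a radial line only $|\log h|/h$. From \eqref{speeds} and \eqref{scales} we have the identities
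\begin{equation}\label{identities}
\nu\ell=4|\log\eps|\left(\frac\Oax\Omega\right)^{3/5},\qquad\nu h=\frac{|\log\eps|}{\tau_c}\left(\frac\Ogv\Omega\right)^{1/5}.
\end{equation}
Moreover $|\log h|=\frac25\log(\eps\Omega)+O(1)$, which is asymptotic to $\frac23|\log\eps|$ at $\Oax$ and to $2|\log\eps|$ at $\Ogv$. In the range of Theorem \ref{T2} this gives
\begin{equation}\label{taus2}
\tau_1=\lim\frac{|\log h|}{2\nu\ell},\qquad\tau_2=\lim\frac{|\log h|}{2\nu h},
\end{equation}
and explains \eqref{limitfunctional}. Because the wall is curved, different heights prefer different circulations. The cheap radial lines supply the difference long after axial lines have become too expensive.

\subsection{Organization of the Paper}

Section 2 contains estimates on minimizers and giant vortices. Section 3 reduces the problem to the ring, and Section 4 bounds the reduced energy. Theorems \ref{T1} and \ref{T2} are proved in Section 5. The Appendix solves the limit problem and proves Theorem \ref{T3}.

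\section{Preliminary Estimates}

It suffices to argue along sequences $\eps\to0$ that belong to one of two regimes:
\[
{\rm(T)}\quad\eps^{-1}\ll\Omega\le C\Ogv,\quad\ell_*:=\ell;\qquad\qquad
{\rm(U)}\quad\Omega\gg\Ogv,\quad\ell_*:=\left(\frac{\log\Omega}\Omega\right)^{2/3}.
\]
In (T) we assume that the limits \eqref{taus} exist. By \eqref{identities}, in both regimes
\begin{equation}\label{lstar}
\ell_*\to0,\qquad\Omega\ell_*^{3/2}\ge c\log\Omega,
\end{equation}
and $\ell\ll\ell_*$ in (U). A sequence of integers $n$ is \emph{admissible} if $\hat E_n\le\hat E+O(1)$.

\subsection{Estimates for GP Minimizers}

We set $\varrho_\Psi:=2\pi\ell h\,r\av{|\Psi|^2}$. For normalized $\Psi$ this is a probability density in $(s,y)$.

\begin{pro}[\textbf{Density and chemical potential}]\label{P:TF}\mbox{}\\
Let $\Psi$ be $\gpm$, or $g_ne^{in\vt}$ with $n$ admissible, and let $\mu$ be its chemical potential. Then $2\eps^{-2}|\Psi|^2\le\mu+\Omega^2$. In {\rm(U)}, $\mu+\Omega^2=o(\Omega^2\ell_*)$. In {\rm(T)}, $\mu+\Omega^2=(2+o(1))\Omega^2\ell$ and $\varrho_\Psi\to\varrho$ in $L^1$. Admissible sequences satisfy $n/\Omega\to1$.
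\end{pro}

\begin{proof}
The first bound follows from \eqref{GPeq}, Kato's inequality and the maximum principle.

In (T) take a trial function with phase $e^{i\lfloor\Omega\rfloor\vt}$ whose rescaled density is the square of a fixed normalized function in $C_c^\infty(K)$. Its magnetic kinetic energy is $O(\ell^{-2}+\nu^2)=o(\Omega^2\ell)$. Letting the density approach $\varrho$, we get
\[
\gpf[\Psi]+\Omega^2\le\Omega^2\ell\left(2-\tfrac8{15}\|\varrho\|_2^2+o(1)\right).
\]
Conversely, by \eqref{scales} and Jensen's inequality, $J:=(\eps^2\Omega^2\ell)^{-1}\|\Psi\|_4^4-\frac8{15}\|\varrho_\Psi\|_2^2\ge0$. Put $\tilde\varrho:=\frac{15}{16}[2-(1-r^2)/\ell]_+\mathbf 1_\Se$, which tends to $\varrho$ in $L^2$. Dropping the magnetic kinetic energy gives
\[
\frac{\gpf[\Psi]+\Omega^2}{\Omega^2\ell}\ge2-\tfrac8{15}\|\tilde\varrho\|_2^2+\tfrac8{15}\|\varrho_\Psi-\tilde\varrho\|_2^2+J.
\]
Hence $J\to0$ and $\varrho_\Psi\to\varrho$ in $L^2$. This yields the value of $\mu$. It also yields $L^1$ convergence, since the masses agree.

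In (U) use a trial function of the same kind with thickness $\ell':=\max\{\ell,\Omega^{-2/3}\}\ll\ell_*$ and half height $\sqrt{2\ell'/\kappa}$. It gives $\gpf[\Psi]+\Omega^2\le C\Omega^2\ell'$, and $\mu+\Omega^2\le2(\gpf[\Psi]+\Omega^2)$.

Finally, $\int g_n^2\{(\Omega r-n/r)^2+\Omega^2(1-r^2)\}=o(\Omega^2)$ forces $n/\Omega\to1$.
\end{proof}

Fix $\delta\in(0,\frac12)$. Constants $C$ do not depend on $\delta$, but terms $o(1)$ and the required smallness of $\eps$ may. With $h_*:=\sqrt{2\ell_*/\kappa}$, put $Z_*:=(1+\delta)h$ in (T) and $Z_*:=\delta h_*$ in (U). We use the convex sets
\[
\Co:=\Se\cap\{1-r<C_0\ell_*,\ |z|<Z_*\},\qquad
\Co':=\Se\cap\{1-r<\tfrac12C_0\ell_*,\ |z|<Z_*-\tfrac\delta3h_*\},
\]
where $C_0$ is a large constant independent of $\delta$. We identify subsets of $\Se$ with their images in the $(s,y)$-plane and with the solids they generate.

\begin{pro}[\textbf{Smallness outside the ring}]\label{P:Agmon}\mbox{}\\
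Let $\mu$ be as in Proposition \ref{P:TF}. Then $U:=-\Omega^2r^2-\mu\ge0$ outside $\Co'$. If $\Xi$ is the difference of two $H^1_0$ solutions of \eqref{GPeq} with this $\mu$, one of which may be zero, then
\begin{equation}\label{Agmon}
\int_{\D\setminus\Co'}|\Xi|^2\le\Omega^{-9}\int_\D|\Xi|^2.
\end{equation}
For admissible $n$ also $\int_{\D\setminus\Co'}g_n^2r^{-2}\le\Omega^{-9}$.
\end{pro}

\begin{proof}
We have $U\ge-3\Omega^2\ell_*$ everywhere and $U\ge\Omega^2\ell_*$ for $1-r\ge4\ell_*$. Let $Z_1:=Z_*-\frac23\delta h_*$. By \eqref{container}, $U\ge c_\delta^2\Omega^2\ell_*$ for $|z|\ge Z_1$, with some $c_\delta\in(0,1)$. Define
\[
\phi:=\tfrac12\Omega\sqrt{\ell_*}\,\max\{0,\ 1-r-4\ell_*,\ c_\delta(|z|-Z_1)\}.
\]
Where $\phi>0$ we have $|\nabla\phi|^2\le U/4$. By \eqref{lstar}, $\phi\ge5\log\Omega$ outside $\Co'$ if $C_0$ is large. Test the difference of the two equations with $e^{2\phi}\Xi$. The map $a\mapsto|a|^2a$ is monotone on $\mathbb C$, so
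\[
\int|(\nabla-i\vec A)(e^\phi\Xi)|^2+\int(U-|\nabla\phi|^2)e^{2\phi}|\Xi|^2\le0.
\]
Hence $\int e^{2\phi}|\Xi|^2\le C_\delta\|\Xi\|_2^2$, which gives \eqref{Agmon}. Also the first integral is at most $3\Omega^2\ell_*\|\Xi\|_2^2$. For $\Xi=g_ne^{in\vt}$ it dominates $\int e^{2\phi}g_n^2(\Omega r-n/r)^2$, and the last claim follows.
\end{proof}

\subsection{Properties of the Giant Vortex Profiles}

From now on $n$ is admissible, $g:=g_n$, and $\hat\mu$ is the chemical potential of $g$. We set
\[
G:=\sqrt{2\pi r}\,g,\qquad\varrho_\eps:=\ell hG^2,\qquad\beta:=\Omega-\frac n{r^2},\qquad\bar\beta:=\frac{\int_\Co G^2\beta}{\int_\Co G^2}.
\]
Integrals containing $G$ are taken with respect to $dr\,dz$, so that $G^2dr\,dz=\varrho_\eps\,ds\,dy$. We also define
\begin{align}
Q[\Phi]&:=\int_\D|(\nabla-i\vec A)\Phi|^2+(2\eps^{-2}g^2-\Omega^2r^2-\hat\mu)|\Phi|^2,\notag\\
\Rr[\Phi]&:=Q[\Phi]+\eps^{-2}\int_\D(|\Phi|^2-g^2)^2=\gpf[\Phi]-\hat E_n-\hat\mu(\|\Phi\|_2^2-1).\label{Rdef}
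\end{align}

The next result is a nonlinear relative of a theorem of Brascamp and Lieb \cite{BL}. We use the two-point maximum principle of Korevaar \cite{Ko}.

\begin{pro}[\textbf{Log-concavity}]\label{P:log}\mbox{}\\
The function $\log G$ is concave on $\Se$.
\end{pro}

\begin{proof}
With the Laplacian in the variables $(r,z)$,
\begin{equation}\label{Geq}
\frac{\Delta G}G=\frac{n^2-\frac14}{r^2}+\frac{G^2}{\pi\eps^2r}-\hat\mu-2\Omega n.
\end{equation}
Exhaust $\Se$ by convex open sets $\Se'\Subset\Se$. Let $H\ge0$ minimize $\Rr[(2\pi r)^{-1/2}He^{in\vt}]$ over $H^1_0(\Se')$, without a mass constraint. The minima tend to $0$, because $Q\ge0$ in this angular momentum sector and $g$ can be approximated by functions with compact support in $\Se$. By \eqref{Rdef}, $H\to G$ in measure. So for large $\Se'$ the function $H$ is a positive solution of \eqref{Geq} in $\Se'$, continuous up to the boundary and zero there.

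For $P_1,P_2\in\Se'$ with midpoint $P_0$ consider
\[
\tfrac12\log H(P_1)+\tfrac12\log H(P_2)-\log G(P_0).
\]
This tends to $-\infty$ at the boundary of $\Se'\times\Se'$. Suppose its maximum is positive. At a maximum point the three logarithmic gradients coincide. Translating the three points together then gives
\[
\tfrac12\frac{\Delta H}H(P_1)+\tfrac12\frac{\Delta H}H(P_2)\le\frac{\Delta G}G(P_0).
\]
This contradicts \eqref{Geq}, since $r^{-2}$ is convex and
\[
\frac{H(P_1)^2}{2r_1}+\frac{H(P_2)^2}{2r_2}\ge\frac{H(P_1)H(P_2)}{\sqrt{r_1r_2}}>\frac{G(P_0)^2}{r_0}.
\]
Hence $H(P_1)H(P_2)\le G(P_0)^2$. Let $\Se'\uparrow\Se$ and use the continuity of $G$.
\end{proof}

\begin{pro}[\textbf{Bounds on the profile and the phase}]\label{P:G}\mbox{}\\
We have $\|G\|_\infty^2\le C\Omega^{7/6}$, $|\bar\beta|\le C$, and $|\beta-\bar\beta|\le C\Omega\ell_*$ on $\Co$. If $k=O(1)$, then $n+k$ is admissible.

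In {\rm(T)}, $\varrho_\eps\le C$ and $\varrho_\eps\to\varrho$ locally uniformly off $\partial K$. Moreover $n=\Omega-(\frac37+o(1))\nu$, and $\beta/\nu-b\to0$ uniformly on $\Co$.
\end{pro}

\begin{proof}
Let $\psi_n(r)e^{in\vt}$ be the lowest normalized Dirichlet eigenfunction of the unit disc with angular momentum $n$. Its eigenvalue is the square of the first zero of the Bessel function $J_n$, and satisfies $j^2\le n^2+Cn^{4/3}$. Thus $\|\psi_n'\|_2\le Cn^{2/3}$ and $\|\psi_n/r\|_2\le C$, whence $\|\psi_n\|_\infty^2\le Cn^{2/3}$. Rescale $\psi_n$ to the disc of radius $1-\kappa/\Omega$ and multiply it by a bump supported in $|z|<\Omega^{-1/2}$. This trial function gives the second inequality in
\[
j^2+\eps^{-2}\|g\|_4^4\le\hat E_n+2\Omega n\le j^2+C\Omega+C\eps^{-2}\Omega^{7/6}.
\]
So $\int G^4\le C\Omega^{7/6}$. Integrating $G^4(\frac{P+P'}2)\ge G^2(P)G^2(P')$ over $P$ yields $\|G\|_\infty^2\le4\int G^4$.

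Next, the trial function $ge^{i(n+k)\vt}$ shows that
\[
\hat E\le\hat E_{n+k}\le\hat E_n-2k\int G^2\beta+k^2\int G^2r^{-2}.
\]
The last integral is $1+o(1)$ by Proposition \ref{P:Agmon}. Taking $k=\pm1$ gives $\int G^2\beta=O(1)$. This implies $\bar\beta=O(1)$ and the admissibility of $n+k$. The oscillation of $\beta$ on $\Co$ is clearly $O(\Omega\ell_*)$.

In (T), Proposition \ref{P:TF} gives $\varrho_\eps\le C$ and $L^1$ convergence. Concave functions that converge almost everywhere on an open convex set converge locally uniformly, which settles the convergence in $K$. Suppose $\varrho_\eps\ge c$ at points tending to some $P\notin\overline K$. Then $\varrho_\eps\ge c'$ on the convex hull of such a point and a fixed disc in $K$, contradicting the $L^1$ convergence. Finally $\beta=\Omega-n-\nu(s+o(1))$ on $\Co$, and $\int\varrho s=\frac37$.
\end{proof}

\section{Reduction to a Problem on the Ring}

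Let $\Phi=ge^{in\vt}v\in H^1_0(\D)$ with $\Phi/r\in L^2$. Then
\begin{equation}\label{split}
\Rr[\Phi]=\F[v]-2\int_\Se G^2\beta N_v,\qquad\F[v]:=\int_\D g^2|\nabla v|^2+\eps^{-2}g^4(1-|v|^2)^2.
\end{equation}
For smooth $\Phi$ with compact support off the axis, this follows from the equation for $g$ by an integration by parts. Such functions are dense for the norm $\|\nabla\Phi\|_2+\|\Phi/r\|_2$, which gives the general case.

We do not yet know that $\gpm$ vanishes on the axis, so we modify it before using \eqref{split}. Write $\gpm=\Psi^\parallel+\Psi^\perp$, where $\Psi^\parallel$ is the component of angular momentum $n$. Choose Lipschitz functions $\chi,\tilde\chi\ge0$ of $(r,z)$, with gradients $O(\Omega)$, such that $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $\Co'$ and $\chi=0$ outside $\Co$. Define $v$ by
\begin{equation}\label{vdef}
\tilde\Psi:=\Psi^\parallel+\chi\Psi^\perp=:ge^{in\vt}v.
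\end{equation}
Then $v=\gpm/(ge^{in\vt})$ on $\Co'$, and $v$ does not depend on $\vt$ outside $\Co$. We may take $\chi$ smooth, so that $v$ is smooth over $\Se$. Also $\av{|\tilde\Psi|^2}\le\av{|\gpm|^2}$. We abbreviate $\F:=\F[v]$ and $N:=N_v$.

\begin{pro}[\textbf{Reduction with a relative error}]\label{P:red}\mbox{}\\
We have $\|\Psi^\perp\|_2^2\le2\F$ and
\begin{equation}\label{reduced}
(1-o(1))\F-2\int_\Co G^2\beta N\le\gpe-\hat E_n\le0.
\end{equation}
\end{pro}

\begin{proof}
Apply \eqref{Agmon} to $\Xi=e^{-in\alpha}\gpm(r,\vt+\alpha,z)-\gpm(r,\vt,z)$ and average over $\alpha$. The result is \eqref{Agmon} for $\Psi^\perp$. With Wirtinger's inequality it gives $\|\Psi^\perp\|_2^2\le2\|\chi\Psi^\perp\|_2^2\le2\F$.

The form $Q$ does not mix angular momenta, and $Q[\tilde\chi\Psi^\perp]\ge0$ because $U\ge0$ outside $\Co'$. The IMS localization formula therefore gives
\[
Q[\tilde\Psi]\le Q[\gpm]+C\Omega^2\int_{\D\setminus\Co'}|\Psi^\perp|^2.
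\]
For fixed $(r,z)$ consider $t\mapsto\eps^{-2}\av{(|\Psi^\parallel+t\Psi^\perp|^2-g^2)^2}$ on $[0,1]$. Its derivative at $0$ vanishes by orthogonality. Its second derivative is $O(\Omega^2\av{|\Psi^\perp|^2})$ by Proposition \ref{P:TF}. So the quartic term changes by an error of the same size, and $\Rr[\tilde\Psi]\le\Rr[\gpm]+C\Omega^{-7}\F$. Now use \eqref{Rdef} and \eqref{split}.
\end{proof}

\section{Bounds on the Reduced Energy}

We work with the energy density
\[
\en:=\av{|\partial_rv|^2+|\partial_zv|^2+|\partial_\vt v|^2+\eps^{-2}g^2(1-|v|^2)^2}.
\]
Since $r\le1$, we have $\int G^2\en\le\F$. From $\partial_zN=2\av{{\rm Im}(\partial_zv^*\partial_\vt v)}$ and its radial analogue,
\begin{equation}\label{trivial}
|\partial_rN|\le\en,\qquad|\partial_zN|\le\en.
\end{equation}
The aim of this section is to improve \eqref{trivial} by a logarithm.

\subsection{Jacobian Estimate on a Cylinder}

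The following version of the jacobian estimate assumes no energy bound and has no additive error.

\begin{lem}[\textbf{Jacobian estimate}]\label{L:jac}\mbox{}\\
For $\eta\in(0,1)$ there are $c_\eta,C_\eta>0$ with the following property. Let $I$ be a compact interval of length $L\le1$ and let $0<\zeta\le c_\eta L$. Let $f(\vt,t)$ be $C^1$ on $(\mathbb R/2\pi\mathbb Z)\times I$, and let $\phi$ be Lipschitz on $I$ and zero at its ends. Then
\[
\left|\int_I\phi'N_f\right|\le\left(\frac{(1+\eta)\|\phi\|_\infty}{\log(L/\zeta)}+C_\eta\Big(\frac\zeta L\Big)^{c_\eta}L\|\phi'\|_\infty\right)\int_I\av{|\nabla f|^2+\zeta^{-2}(1-|f|^2)^2}.
\]
If $f$ has no zeros, the first term in the bracket can be omitted.
\end{lem}

\begin{proof}
Put $\gamma:=\eta/10$ and $\vec\jmath(f):={\rm Im}(f^*\nabla f)$. We first work on the unit square $S$, with $E:=\int_S|\nabla f|^2+\zeta^{-2}(1-|f|^2)^2$ and a Lipschitz function $\Phi$ that vanishes on $\partial S$. We claim that for small $\zeta$
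\begin{equation}\label{square}
\left|\int_S\nabla^\perp\Phi\cdot\vec\jmath(f)\right|\le\left(\frac{\|\Phi\|_\infty}{(1-3\gamma)|\log\zeta|}+C\zeta^{\gamma/2}\|\nabla\Phi\|_\infty\right)E.
\end{equation}
If $E\ge\zeta^{-\gamma}$, this follows from $\int|\vec\jmath(f)|\le\sqrt E+\zeta E$.

If $E<\zeta^{-\gamma}$, let $S_\zeta:=\{{\rm dist}(\cdot,\partial S)>\zeta\}$. The ball construction \cite[Theorem 4.1]{SS} provides finitely many disjoint closed discs, of total radius $\zeta^\gamma$, that cover $S_\zeta\cap\{|f|\le\frac12\}$. If $d_i$ are the degrees of $f$ around the discs contained in $S_\zeta$ and $D:=\sum|d_i|\neq0$, it gives
\[
D\le CE/|\log\zeta|,\qquad E\ge2\pi D\left(\log\frac{\zeta^\gamma}{D\zeta}-C\right).
\]
Therefore $2\pi D\le E/((1-3\gamma)|\log\zeta|)$.

Let $\tilde f:=f/\max\{|f|,\frac12\}$. Then $\int|\vec\jmath(f)-\vec\jmath(\tilde f)|\le2\int|1-|f|^2||\nabla f|\le\zeta E$. The function ${\rm curl}\,\vec\jmath(\tilde f)$ is bounded by $4|\nabla f|^2$ and vanishes where $|f|>\frac12$. Its integral over a disc contained in $S_\zeta$ is $2\pi d_i$. The oscillation of $\Phi$ on such a disc is at most $C\zeta^\gamma\|\nabla\Phi\|_\infty$. The same bound holds for $|\Phi|$ on the other discs and on $S\setminus S_\zeta$. An integration by parts gives \eqref{square}. If $f$ has no zeros, then $D=0$.

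Now rescale \eqref{square} to squares of side $L$ and apply it to $\Phi=\phi(t)\chi_0((\vt-a)/L)$. Here $\chi_0\in C_c^1(0,1)$, $0\le\chi_0\le1$ and $\int\chi_0\ge1-\gamma$. Integration over $a$ removes the term with $\chi_0'$ and proves the lemma.
\end{proof}

\subsection{A Poincar\'e Inequality with Logarithmic Gain}

\begin{pro}[\textbf{Oscillation of the circulation}]\label{P:Poinc}\mbox{}\\
Let $\K\subset\Se$ be open and convex, of radial width at most $X$ and height at most $Z\le1$. Suppose that
\[
\Theta:=\frac1{\eps X\|G\|_\infty}\int_\K G^2
\]
exceeds a universal constant. Then there is a number $N_\K$ such that, with $C$ universal,
\begin{equation}\label{logP}
\int_\K G^2|N-N_\K|\le C\left(X+\frac Z{\log\Theta}\right)\int_\K G^2\en.
\end{equation}
Also, for $f\in C^1(\K)$ with $G^2$-weighted mean $\bar f$,
\begin{equation}\label{usualP}
\int_\K G^2|f-\bar f|^2\le C(X^2+Z^2)\int_\K G^2|\nabla f|^2.
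\end{equation}
\end{pro}

\begin{proof}
Let $M:=\sup_\K G^2$, $\alpha:=G^2/M$ and $\K_0:=\K\cap\{\alpha>\frac12\}$. By Proposition \ref{P:log}, $\K_0$ is convex and $|\K\cap\{\alpha>2^{-t}\}|\le t^2|\K_0|$ for $t\ge1$. By John's theorem on inscribed ellipses, $\K_0$ contains a closed parallelogram $\Pi$ with two vertical sides and $|\Pi|\ge c|\K_0|$. Hence
\begin{equation}\label{quarter}
\int_\K\alpha^{1/4}\le C|\Pi|.
\end{equation}
In particular the vertical sides have length $L_0\ge|\Pi|/X\ge c\,\eps\Theta/\sqrt M$.

Let $\psi$ be a probability density on $\Pi$ that is the same tent function on each vertical chord. Thus $\psi\le C/|\Pi|$ and $|\partial_z\psi|\le C/(L_0|\Pi|)$. Put $N_\K:=\int\psi N$. For $P=(r,z)\in\K$ and $P'=(r',z')\in\Pi$ let $P_t:=(1-t)P+tP'$. Then
\begin{equation}\label{segment}
N(P)-N_\K=\int_0^1dt\int_\Pi\psi(P')\,(P-P')\cdot\nabla N(P_t)\,dP',
\end{equation}
and log-concavity gives
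\begin{equation}\label{alphat}
\alpha(P_t)\ge\tfrac12\alpha(P)^{1-t}.
\end{equation}

We bound the radial derivative in \eqref{segment} by \eqref{trivial}. For the vertical one, suppose first that $t\ge\Theta^{-1/4}$ and $\alpha(P)\ge\Theta^{-1/2}$. For fixed $r'$ the point $P_t$ runs through a vertical segment of length $L=tL_0$. On it $\eps^{-2}g^2\ge\zeta^{-2}:=c\,\eps^{-2}M\Theta^{-1/2}$ by \eqref{alphat}, and $L/\zeta\ge c\,\Theta^{1/2}$. We apply Lemma \ref{L:jac} with the test function $\psi(P')(z-z')$. Compared with \eqref{trivial} this gains a factor $C/\log\Theta$.

In the remaining cases we use \eqref{trivial}, and note that then $\alpha(P)^{t/2}\le C\Theta^{-t/4}$. Since $G^2(P)\le2\alpha(P)^tG^2(P_t)$ by \eqref{alphat}, we obtain for all $P$
\[
G^2(P)|N(P)-N_\K|\le C\int_0^1dt\left(X+\frac Z{\log\Theta}+Z\Theta^{-t/4}\right)\frac{\alpha(P)^{t/2}}{|\Pi|}\int_\Pi(G^2\en)(P_t)\,dP'.
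\]
For every $t$ and every function $F\ge0$,
\begin{equation}\label{change}
\frac1{|\Pi|}\int_\K\int_\Pi\alpha(P)^{t/2}F(P_t)\,dP'\,dP\le C\int_\K F.
\end{equation}
Indeed, for $t\le\frac12$ substitute $P_t$ for $P$. For $t\ge\frac12$ substitute $P_t$ for $P'$ and use \eqref{quarter}. Since $\int_0^1\Theta^{-t/4}dt\le4/\log\Theta$, this proves \eqref{logP}.

The classical inequality \eqref{usualP} follows from \eqref{segment} for $f$, the Cauchy-Schwarz inequality, \eqref{alphat} and \eqref{change}.
\end{proof}

\subsection{The Sharp Vortex Cost in the Bulk}

This subsection concerns regime (T). We write
\[
\partial_1:=\partial_s,\quad\partial_2:=\partial_y,\qquad L_1:=\ell,\quad L_2:=h,\qquad\Lambda_i:=\log(L_i/\xi),\qquad\xi=(\Omega\sqrt\ell)^{-1}.
\]
Both $\Lambda_i$ tend to infinity, by \eqref{lstar}. The ratio $L_i/\xi$ is a constant multiple of $\nu L_i/h$. So if $0<\tau_i<\infty$, then \eqref{taus2} gives $\Lambda_i/|\log h|\to1$ and
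\begin{equation}\label{tauLambda}
\frac{\Lambda_i}{\nu L_i}\to2\tau_i.
\end{equation}
For a real function $W(r,z)$ let $\en_W$ be $\en$ with $\partial_\vt v$ replaced by $\partial_\vt v-iWv$.

\begin{pro}[\textbf{Sharp jacobian estimate}]\label{P:sharp}\mbox{}\\
Let $\phi\in C^1_c(K)$ with $|\phi|\le\varrho$. Then
\begin{equation}\label{sharp}
\left|\int_KN\,\partial_i\phi\,ds\,dy\right|\le(1+o(1))\frac{L_i}{\Lambda_i}\F.
\end{equation}
If $v$ has no zeros over a fixed neighborhood of the support of $\phi$, the factor $1+o(1)$ can be replaced by $o(1)$.

Suppose that $0<\tau_i<\infty$, $\F\le C\nu^2$, and $W=\nu w_1$ with $w_1\in C_c^1(K)$. Then \eqref{sharp} also holds with $\int G^2\en_W+o(\nu^2)$ in place of $\F$.
\end{pro}

\begin{proof}
We take $i=2$; the other case is identical. Fix $\eta>0$ and then a small $\lambda>0$. With $\chi_0$ as in the proof of Lemma \ref{L:jac}, write
\[
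\phi=\int\phi_a\,da,\qquad\phi_a:=\frac{\phi\,\chi_0((y-a)/\lambda)}{\lambda\int\chi_0}.
\]
All segments $I_{s,a}:=\{s\}\times[a,a+\lambda]$ on which $\phi_a\not\equiv0$ lie in a fixed compact subset of $K$. On them, by Proposition \ref{P:G},
\[
\eps^{-2}g^2\ge c_\phi\,\xi^{-2},\qquad\sup_{I_{s,a}}|\phi_a|\le(1+\eta)\lambda^{-1}\inf_{I_{s,a}}\varrho_\eps.
\]
Lemma \ref{L:jac} with $L=\lambda h$ yields
\[
\left|\int N\partial_y\phi_a\,dy\right|\le\big((1+\eta)^2+o(1)\big)\frac h{\Lambda_2}\,\frac1\lambda\int_{I_{s,a}}\varrho_\eps\en\,dy.
\]
The term $(1+\eta)^2$ is absent if there are no zeros. Integration over $s$ and $a$ proves the first two claims.

For the last claim apply the lemma on $I_{s,a}$ to $f=ve^{-ik\vt}$ with $k:=\lfloor W(s,a)\rfloor$. The energy density of $f$ is at most $(1+\eta)\en_W+C_\eta(\lambda\nu+1)^2\av{|v|^2}$. On compact subsets of $K$ the function $v$ is bounded, by Propositions \ref{P:TF} and \ref{P:G}. The added energy is thus $O(\eta+C_\eta\lambda^2)\nu^2$.

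Moreover $N_f=N-k-k\av{|v|^2-1}$. The constant $k$ does not contribute. On compact sets $\int\av{(1-|v|^2)^2}ds\,dy\le C\xi^2\F\to0$, so the last term contributes $o(\nu)$. This equals $o(\nu^2)h/\Lambda_2$ by \eqref{tauLambda}. Let $\eps\to0$, then $\lambda\to0$, then $\eta\to0$.
\end{proof}

\subsection{Coercivity above the Critical Speed}

\begin{pro}[\textbf{Coercivity}]\label{P:coerc}\mbox{}\\
Assume {\rm(U)}, or {\rm(T)} with $\tau_2>\tau_c$. If $\delta$ is small enough, there is $c>0$ such that for small $\eps$
\[
2\left|\int_\Co G^2(\beta-\bar\beta)N\right|\le(1-c)\F.
\]
\end{pro}

\begin{proof}
In both cases $\ell_*\le C(\log\Omega/\Omega)^{2/3}$. We use Proposition \ref{P:Poinc} with $X=C_0\ell_*$, on convex subsets of $\Co$ whose mass is bounded below. For these $\Theta\ge\Omega^{1/13}$, because $\|G\|_\infty\le C\Omega^{7/12}$.

In (U) take $\K=\Co$. The function $G^2(\beta-\bar\beta)$ has integral zero on $\Co$, so the left side is at most
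\[
C\Omega\ell_*\left(\ell_*+\frac{\delta\sqrt{\ell_*}}{\log\Omega}\right)\F=(o(1)+C\delta)\F.
\]

In (T) the critical value comes from the potential function
\begin{equation}\label{p0}
p_0(y):=\int_{-1}^y\sigma\bar b=\tfrac2{21}\,y(1-y^2)\,\sigma(y),\qquad\max\frac{|p_0|}\sigma=\tau_c.
\end{equation}
Multiplying $p_0$ by a cutoff, we obtain $p\in C_c^\infty(-1,1)$ with $p=p_0$ for $|y|\le1-\delta$, $|p|\le\tau_c\sigma$ and $|p'|\le C\sigma$. Choose $\omega_0\in C_c^\infty(0,1)$ with integral one and $0\le\omega_0(t)\le2(1+\delta)t$. Set
\[
\omega(s,y):=\frac1{1-y^2}\,\omega_0\left(\frac{1-s}{1-y^2}\right),\qquad\text{so that}\quad\int\omega\,ds=1,\quad\omega\le(1+\delta)\frac\varrho\sigma.
\]
On $\Co$ we split $\nu^{-1}\varrho_\eps(\beta-\bar\beta)=p'\omega+q$.

\emph{The main term.} Since $\int\partial_y\omega\,ds=0$, we have $p'\omega=\partial_y(p\omega)+\partial_s\phi_1$ with $\phi_1\in C_c^1(K)$. Also $|p\omega|\le(1+\delta)\tau_c\varrho$. By \eqref{sharp}, \eqref{trivial} and $\ell\ll h/\Lambda_2$,
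\begin{equation}\label{mainterm}
\left|\int p'\omega N\,ds\,dy\right|\le\big((1+\delta)\tau_c+o(1)\big)\frac h{\Lambda_2}\F.
\end{equation}

\emph{The remainder.} We have $|q|\le C\varrho_\eps$ and $\int_\Co q=0$. Cut $\Co$ into slabs $\Co_j$ of height at most $2\delta h$, along finitely many fixed lines $y={\rm const}\in[-1+\delta,1-\delta]$. Each slab is convex and has mass at least $c_\delta$. As $p=p_0$ on the cuts, Proposition \ref{P:G} gives $\int_{\Co_j}q\to0$. Now
\[
\int_\Co qN=\sum_j\int_{\Co_j}q\,(N-N_{\Co_j})+\sum_j(N_{\Co_j}-N_\Co)\int_{\Co_j}q.
\]
By \eqref{logP} on the slabs and $\Lambda_2\le C\log\Omega$, the first sum is at most $C\delta h\F/\Lambda_2$ in modulus. By \eqref{logP} on $\Co_j$ and on $\Co$, $|N_{\Co_j}-N_\Co|\le C_\delta h\F/\Lambda_2$. So the second sum is $o(1)h\F/\Lambda_2$.

Together with \eqref{mainterm} and \eqref{tauLambda} this gives
\[
2\left|\int_\Co G^2(\beta-\bar\beta)N\right|\le\frac{\tau_c+C\delta+o(1)}{\tau_2}\,\F.\qedhere
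\]
\end{proof}

\section{Exact Symmetry and Energy Asymptotics}

\subsection{The Giant Vortex Phase}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Any sequence with $\eps\to0$ and $\Omega\ge(1+\eta)\Ogv$ has a subsequence to which Proposition \ref{P:coerc} applies. It suffices to prove the claim for small $\eps$ along it.

\emph{Step 1: the reduced energy is bounded.} Let $n$ be admissible. Propositions \ref{P:red} and \ref{P:coerc} and $|\bar\beta|\le C$ give
\begin{equation}\label{Fbound}
\F\le C\left|\int_\Co G^2N\right|.
\end{equation}
The integral is at most $\|\tilde\Psi\|_2\sqrt\F\le\sqrt\F$ in modulus. Hence $\F\le C$.

\emph{Step 2: reduction to a winding number.} Let $m:=\int_\Co G^2=1-o(1)$ and $\bar v(\vt):=m^{-1}\int_\Co G^2v$. Then $\av{|\bar v'|^2}\le2\F$. The diameter of $\Co$ tends to zero, so \eqref{usualP} gives
\begin{equation}\label{vbar}
\int_\Co G^2\av{|v-\bar v|^2}\le o(1)\F.
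\end{equation}
Mixed terms vanish by the definition of $\bar v$. Therefore
\[
\int_\Co G^2N=mN_{\bar v}+\int_\Co G^2N_{v-\bar v}=mN_{\bar v}+o(1)\F.
\]
Furthermore
\[
m\big|1-|\bar v|\big|\le\int_\Co G^2|v-\bar v|+|\Co|^{1/2}\left(\int_\Co G^4(1-|v|^2)^2\right)^{1/2},
\]
so $\av{(1-|\bar v|)^2}\le o(1)\F$. As $\bar v$ is bounded in $H^1$, it follows that $|\bar v|\to1$ uniformly.

Write $\bar v=|\bar v|e^{i\varphi}$ and let $k=\av{\varphi'}$ be its degree. Then $k=O(1)$ and
\[
|N_{\bar v}-k|=\left|\av{(|\bar v|^2-1)\varphi'}\right|\le o(1)\F.
\]
Thus \eqref{Fbound} becomes $\F\le C|k|$. If $k=0$, then $\F=0$. In that case $v$ is a constant of modulus one, $\Psi^\perp=0$ by Proposition \ref{P:red}, and $\gpm$ is a giant vortex.

\emph{Step 3: choice of the phase.} Start from an $n$ with $\hat E_n=\hat E$, and let $\bar v_n$ and $k$ be as above. By Proposition \ref{P:G}, $n':=n+k$ is admissible. So Steps 1 and 2 apply to $n'$ and produce a function $\bar v_{n'}$. By \eqref{vbar} and Proposition \ref{P:Agmon},
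\[
\gpm=g_ne^{in\vt}\bar v_n+o(1)=g_{n'}e^{in'\vt}\bar v_{n'}+o(1)\qquad\text{in }L^2(\D).
\]
Taking moduli gives $\|g_n-g_{n'}\|_2\to0$. Hence $\bar v_n-e^{ik\vt}\bar v_{n'}\to0$ in $L^2$ of the circle. This difference is bounded in $H^1$, so it tends to zero uniformly. Consequently $\bar v_{n'}$ has degree zero, and $\gpm$ is a multiple of $g_{n'}e^{in'\vt}$. Necessarily $\hat E_{n'}=\hat E$.

Finally, $\hat E_n+2\Omega n$ does not depend on $\Omega$. Locally in $\Omega$, $\hat E$ is thus the minimum of finitely many affine functions with distinct slopes. The optimal $n$ is therefore unique outside a discrete set.
\end{proof}

\subsection{The Vortex Phases}

\begin{proof}[Proof of Theorem \ref{T2}]
We are in regime (T), with $\delta$ fixed. The value of $n$ was found in Proposition \ref{P:G}. On any compact subset of $K$ we have $v=u$ for small $\eps$.

\emph{Step 1: compactness.} Since $|\beta|\le C\nu$ on $\Co$, \eqref{reduced} and the Cauchy-Schwarz inequality give $\F\le C\nu^2$. Hence $N/\nu$ is bounded in $L^2_{\rm loc}(K)$. Let $w$ be its weak limit along a subsequence. For $B\subset\Co$,
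\[
\nu^{-1}\int_B\varrho_\eps|N|\le C\left(\int_B\varrho_{\gpm}\right)^{1/2}.
\]
By Proposition \ref{P:TF} this is small when $B$ is the complement of a large compact subset of $K$. Therefore
\begin{equation}\label{gain}
\nu^{-2}\int_\Co G^2\beta N\to\int_K\varrho bw.
\end{equation}

\emph{Step 2: lower bound.} Suppose first that $\tau_1=\infty$, that is, $\nu\ell=o(|\log h|)$. We claim that $\nu\ell/\Lambda_1\to0$. This is clear where $\nu\ell\le\sqrt h$, and otherwise $\Lambda_1\ge\frac12|\log h|-C$. So \eqref{sharp} implies $\partial_sw=0$.

In general, let $W=\nu w_1$ with $w_1\in C_c^1(K)$. Then
\[
\F\ge\int G^2\en_W+\int G^2\left(2WN-W^2\av{|v|^2}\right).
\]
There is at most one index $i$ with $0<\tau_i<\infty$. For this index and $\phi$ as in Proposition \ref{P:sharp}, that proposition and \eqref{tauLambda} yield
\[
\liminf\nu^{-2}\F\ge2\tau_i\int_Kw\,\partial_i\phi+\int_K\varrho\,(2w_1w-w_1^2).
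\]
If there is no such index, the first term is omitted. We take the supremum over $\phi$ and $w_1$ and use \eqref{reduced} and \eqref{gain}. The result is
\begin{equation}\label{liminf}
\liminf\nu^{-2}(\gpe-\hat E)\ge\I[w].
\end{equation}

\emph{Step 3: upper bound.} By Lemma \ref{L:dense} and approximation of smooth functions by step functions, it suffices to prove
\begin{equation}\label{limsup}
\limsup\nu^{-2}(\gpe-\hat E)\le\I[w_0]
\end{equation}
when $w_0$ is constant on the cells of a finite rectangular grid in the $(s,y)$-plane. We may assume that $s=1$ is not a grid line. If $\tau_1=\infty$, $w_0$ depends only on $y$.

We build a trial state $ge^{in\vt}f$. In each cell let $f=e^{ik\vt}$ with $k=\lfloor\nu w_0\rfloor$. To join the cells we use
\[
V(\vt,t):=\frac{T}{\max\{|T|,h\}},\qquad T:=(2-t)+(2+t)e^{i\vt},\qquad|t|\le2.
\]
This function equals $1$ at $t=-2$ and $e^{i\vt}$ at $t=2$. The only zero of $T$ is $(\pi,0)$, and the differential of $T$ there is a multiple of an isometry. Hence over one period
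\[
\int|\nabla V|^2\le2\pi|\log h|+C,\qquad|\{|V|<1\}|\le Ch^2.
\]

Let $\tau_1=\infty$, and suppose that $k$ jumps to $k+d$ at $z_0=hy_0$, where $|d|$ is of order $\nu$. Put
\[
f:=e^{ik\vt}\,V\big(d\cdot\vt,\,|d|(z-z_0)\big)\qquad\text{for }|z-z_0|\le2/|d|.
\]
This is a row of $|d|$ radial lines. The strip has vanishing width in $y$, because $\nu h\to\infty$. By Proposition \ref{P:G} and \eqref{taus2}, the gradient of the second factor contributes at most
\[
\frac{|d|\,|\log h|}h\big(\sigma(y_0)+o(1)\big)=\nu^2\big(2\tau_2\,\sigma(y_0)\,|w_0(y_0+)-w_0(y_0-)|+o(1)\big)
\]
to $\F[f]$ in $\Co$. The set $\{|f|<1\}$ has mass $m_0\le Ch/\nu$ with respect to $g^2$.

If $\tau_1<\infty$, then $\tau_2=0$ and $\nu\ell\to\infty$. In each horizontal layer of the grid we make the same construction with $r$ in place of $z$. The rows of axial lines contribute $\nu^2(2\tau_1\int\varrho|\partial_sw_0|+o(1))$. To join the layers we multiply $f$ by $\min\{1,|z-z_0|/\xi\}$ at each interface $z=z_0$. This costs $O(1/(h\xi))=O(\Omega)=o(\nu^2)$. Here $m_0\le C/\nu$.

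In both cases $\Omega^2\ell m_0=o(\nu^2)$, and $m_0\to0$. Since $\eps^{-2}g^2\le C\Omega^2\ell$, the potential term in $\F$ is $o(\nu^2)$. This remains true after normalization, which multiplies $f$ by $1+O(m_0)$. The strips have mass $o(1)$, so by the Cauchy-Schwarz inequality their other contributions to \eqref{split} are $o(\nu^2)$. The region outside $\Co$ is negligible by Proposition \ref{P:Agmon}, as $|\nabla f|\le C\Omega/r$. The rest of the cells contributes $\nu^2(\int\varrho(w_0^2-2bw_0)+o(1))$. This proves \eqref{limsup}.

\emph{Step 4: conclusion.} By \eqref{liminf} and \eqref{limsup}, every limit $w$ minimizes $\I$. By the Appendix, $w=w_*$ and $\min\I=-\int\varrho w_*^2$. Suppose that $0<\tau_i<\infty$ and that $\gpm$ has no zeros over $O$ along a subsequence. Then Proposition \ref{P:sharp} gives $\int N\partial_i\phi=o(\nu)$ for all $\phi\in C_c^1(O)$. Thus $\partial_iw_*=0$ in $O$.
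\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Otherwise there is a sequence in regime (T) with $\tau_2<\tau_c$ and $\gpe=\hat E$. By Theorem \ref{T3}, $w_*\neq0$. This contradicts Theorem \ref{T2}.
\end{proof}

\appendix
\section{The Limit Problem and the Critical Speeds}

\begin{lem}[\textbf{Smooth approximation}]\label{L:dense}\mbox{}\\
If $\I[w]<\infty$, there are $w_a\in C^\infty(\overline K)$ with $w_a\to w$ in $L^2(\varrho)$ and $\limsup\I[w_a]\le\I[w]$ as $a\to0$.
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(K)$ be a probability density and $w_a(P):=\int\psi(P')w((1-a)P+aP')\,dP'$. We have $\varrho((1-a)P+aP')\ge(1-a)\varrho(P)$. So the weighted $L^2$ norm and the weighted variations grow by at most a factor $1+O(a)$. The constraint $\partial_sw=0$ is preserved. Convergence in $L^2(\varrho)$ follows from the density of continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
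The cases $\tau_1=0$ and $(\tau_1,\tau_2)=(\infty,0)$ follow by completing the square. In the other cases the problem is one-dimensional: in $s$ for each fixed $y$ if $\tau_1<\infty$, and in $y$ if $\tau_2>0$. It has the form
\[
\int a\,(w^2-2fw)+2\tau\int a|w'|,
\]
and we solve it by the classical taut string construction.

Suppose that $w_*$ is Lipschitz and that $p$ vanishes at the ends of the interval, with
\begin{equation}\label{dual}
p'=a(f-w_*),\qquad|p|\le\tau a,\qquad pw_*'=-\tau a|w_*'|.
\end{equation}
For smooth $w$ we have $\tau\int a|w'|\ge-\int pw'=\int a(f-w_*)w$. So the functional is at least $\int a(w-w_*)^2-\int aw_*^2$, with equality at $w_*$. By Lemma \ref{L:dense}, $w_*$ is then the unique minimizer, and $\min\I=-\int\varrho w_*^2$.

In the axial case $a=1-s$ and $f=b$ on $(y^2,1)$. In the radial case $a=\sigma$ and $f=\bar b$; we work on $(0,1)$ and extend $w_*$ evenly and $p$ oddly. In both cases $f$ is decreasing. Let $\bar f$ be its weighted mean, which equals $\bar b(y)$ and $0$ respectively. Let $p_0\ge0$ be the primitive of $a(f-\bar f)$ that vanishes at the ends. Explicitly,
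\[
\frac{p_0}a=\tfrac13(1-s)(s-y^2)\quad\text{(axial)},\qquad\frac{p_0}a=\tfrac2{21}\,y(1-y^2)\quad\text{(radial)}.
\]
The maxima are $\frac1{12}(1-y^2)^2$ and $\tau_c$, the latter attained at $y=1/\sqrt3$. If $\tau$ is at least this maximum, \eqref{dual} holds with $w_*=\bar f$ and $p=p_0$. This proves (iii), (v) and the first part of (ii).

Otherwise use a primitive $m$ of $a$ as variable, and let $H$ be the least concave majorant of $(p_0-\tau a)_+$. Put
\[
w_*:=\bar f+\frac{dH}{dm},\qquad p:=p_0-H.
\]
Since $p_0$ is concave in $m$, we have $0\le p\le\tau a$. The function $w_*$ is continuous and nonincreasing. It is locally constant off the contact set $\{p=\tau a\}$, where it equals $f-\tau a'/a$. The contact set lies in $\{p_0>\tau a\}$, and so stays away from the ends. Thus \eqref{dual} holds.

The derivative of $f-\tau a'/a$ is
\[
-1+\frac\tau{(1-s)^2}\quad\text{(axial)},\qquad-\frac43y+4\tau\frac{1+y^2}{(1-y^2)^2}\quad\text{(radial)}.
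\]
Both expressions are convex. Hence $p_0-\tau a$ is concave in $m$ on a single interval, and the contact set is a subinterval of it. It is not a point, because $H$ is $C^1$ in the interior and not affine. In the radial case $\{p_0>\tau a\}$ shrinks to $1/\sqrt3$ as $\tau\uparrow\tau_c$. This proves (ii) and (iv).
\end{proof}

\end{document}
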